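\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16.5cm,totalheight=24.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the Center Conjecture\\
for spherical buildings of types $E_6$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramos-Cuevas' theorem that Tits' Center Conjecture
holds for spherical buildings, thick or not, of types $E_6$, $E_7$ and $E_8$.
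The main step is an extremal argument in the Euclidean cone over the building,
modelled on a proof of Engel's theorem. The remaining steps are two small
computations in the $E_8$ lattice.
\end{abstract}

\section{Introduction}

The following conjecture of Tits dates from the 1950s
(see \cite[Conjecture 2.8]{Serre} and \cite{MT}).

\begin{conj}[Center Conjecture]\label{conj}
If a convex subcomplex $K$ of a spherical building $B$ is not a subbuilding,
then some point of $K$ is fixed by every automorphism of $B$ which preserves $K$.
\end{conj}

M\"uhlherr and Tits \cite{MT} proved it for the classical types, and Balser and
Lytchak \cite{BL} proved it for $\dim K\le2$. Leeb and Ramos-Cuevas \cite{LR}
treated the types $F_4$ and $E_6$; the $F_4$-case had been announced by Parker
and Tent. The types $E_7$ and $E_8$ were settled by Ramos-Cuevas \cite{RC},
which completed the proof for thick buildings.

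We give a new proof of the main theorem of \cite{RC}, in the stronger intrinsic
form also obtained there. Let $\Aut_B(K)$ be the group of those isometries of
$K$ which act on the types of the points of $K$ through a symmetry of the Dynkin
diagram of $B$. It contains the restriction of every automorphism of $B$
preserving $K$.

\begin{thm}\label{main}
Let $B$ be a spherical building of type $E_6$, $E_7$ or $E_8$, not necessarily
thick, and let $K\subseteq B$ be a convex subcomplex which is not a subbuilding.
Then $\Aut_B(K)$ fixes a point of $K$. In particular, Conjecture~\ref{conj}
holds for $B$.
\end{thm}

Most of \cite{RC} is devoted to showing that, in a counterexample of type $E_8$,
every vertex of root type has an antipode in $K$. This takes a long sequence of
lemmas on spheres in iterated links. The other seven types of vertices are then
examined in turn, using tables of segments in the Coxeter complex. For thick
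buildings, M\"uhlherr and Weiss \cite{MW} found another proof of the first part.
It uses root groups and results of Timmesfeld and of Balser and Lytchak, and it
gives the conjecture for top-dimensional subcomplexes. To our knowledge, the
general $E_8$-case has so far also required the second part of \cite{RC}.

Here the first part is replaced by Proposition~\ref{criterion}, whose proof takes
less than a page. Of the other vertex types only one needs separate attention
(Lemma~\ref{normfour}), and a single minimality argument handles the rest
(Lemma~\ref{rest}). We use only basic facts about $\CAT(0)$ spaces, retractions
and the $E_8$ lattice. We need no root groups, no classification of buildings,
no tables and no previously known case of the conjecture.

Several ideas are borrowed. From \cite{RC} we take the study of points without
antipodes, beginning with the vertices of root type and continuing with those
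called $2$-vertices there. Lemma~\ref{ideal}(a), the passage to midpoints in
Lemma~\ref{normfour}, and the reduction of $E_6$ and $E_7$ to $E_8$ are also
adapted from that paper. The proof of Proposition~\ref{criterion} imitates
Jacobson's proof of Engel's theorem for weakly closed sets
\cite[Ch.~II]{Jacobson}, with the length of a shortest vector in place of a
dimension. Finding a center by convex optimization goes back to Kempf
\cite{Kempf} and Rousseau \cite{Rousseau}; see also \cite{BMR,RC2}. The first
step of Lemma~\ref{rest} plays the role which a theorem of Parker and Tent
\cite{PT} plays for top-dimensional subcomplexes. Lemmas~\ref{subbuilding} and
\ref{tree} are well known, and we include their proofs for completeness.

\tableofcontents

\section{Preliminaries}

\subsection{Spherical buildings}

Our references are \cite[Sec.~3]{KL} and \cite{AB} for buildings, and \cite{BH}
for curvature bounds. Let $\Phi$ be a root system of type $E_6$, $E_7$ or $E_8$
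spanning a Euclidean space $E$, and let $W$ be its Weyl group. By a \emph{root}
we always mean a root vector, and by the \emph{norm} of a vector $x$ we mean
$|x|^2$. Roots have norm $2$. The integral combinations of roots are called
\emph{lattice vectors}; their norms are even integers.

A spherical building $B$ of type $\Phi$ is a complete $\CAT(1)$ space with an
atlas of isometric embeddings of the unit sphere of $E$. Any two points lie in
the image of one chart, and the changes of charts are restrictions of elements
of $W$. A subset is \emph{convex} if it contains the segment between any two of
its points at distance $<\pi$. A convex subcomplex $K$ is a \emph{subbuilding}
if any two of its points lie in a singular sphere $s\subseteq K$ with
$\dim s=\dim K$.

\subsection{The Euclidean cone}

We work in the Euclidean cone $V$ over $B$. It is a complete $\CAT(0)$ space with
tip $0$ and unit sphere $B$. The cones over the apartments and chambers of $B$
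are again called \emph{apartments} and \emph{chambers}. The cones over the closed
faces, together with $\{0\}$, are called \emph{cells}. Interior points of cells
are always meant in the relative sense. Any two cells lie in a common apartment.

Every apartment is identified with $E$ up to the action of $W$. So each $x\in V$
has a \emph{type}, which is a $W$-orbit in $E$, and it makes sense to say that
$x$ is a root or a lattice vector. For $x,y\in V$ and $a,b\ge0$, the number
$\ip xy$ and the vector $ax+by$ do not depend on the apartment containing $x$ and
$y$ in which they are computed. Indeed,
$d(x,y)^2=|x|^2+|y|^2-2\ip xy$, and $\frac12(x+y)$ is the midpoint of $x$ and
$y$. All other linear expressions will be computed in a specified apartment. We
call $x$ and $y$ \emph{opposite} if $x+y=0$. For vectors of equal length this is
equivalent to $\ip xy\le-|x|^2$.

The $\CAT(0)$ inequality
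\[
d\bigl(z,\tfrac12(x+y)\bigr)^2\le
\tfrac12d(z,x)^2+\tfrac12d(z,y)^2-\tfrac14d(x,y)^2
\]
is an equality for $z=0$. Subtracting this equality gives
\begin{equation}\label{concave}
\ip{x+y}{z}\ge\ip xz+\ip yz\qquad(x,y,z\in V).
\end{equation}
In particular, the functions $\ip\cdot z$ are concave along segments.

Let $c$ be a chamber of an apartment $A$. The \emph{retraction}
$\rho=\rho_{A,c}\colon V\to A$ restricts on each apartment containing $c$ to the
linear isometry onto $A$ which fixes $c$. It preserves types and is
$1$-Lipschitz, and each point of $c$ is its own unique preimage. Hence
\begin{equation}\label{retract}
\ip{\rho x}{\rho y}\ge\ip xy,\qquad\text{with equality if }x\in c.
\end{equation}
If a $1$-Lipschitz map to a Euclidean space preserves the distance between two
points, then it takes their midpoint to the midpoint of their images. Therefore
\begin{equation}\label{rigid}
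\ip{\rho x}{\rho y}=\ip xy\quad\Longrightarrow\quad\rho(x+y)=\rho x+\rho y.
\end{equation}

\section{The Coxeter complex of type $E_8$}

In this section $E=\R^8$, and everything takes place in one apartment. The
lattice vectors are the elements of $\Z^8\cup(\Z+\frac12)^8$ with even coordinate
sum. The roots are the vectors $\pm e_i\pm e_j$ and the vectors
$\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Up to order and
signs, a lattice vector of norm $4$ has coordinates
\[
(2,0,0,0,0,0,0,0),\qquad(1,1,1,1,0,0,0,0)\qquad\text{or}\qquad
\tfrac12(3,1,1,1,1,1,1,1).
\]
The group $W$ contains $-\mathrm{id}$, the permutations of the coordinates and
the even sign changes. It is transitive on the lattice vectors of each of the
norms $2$, $4$ and $6$. Indeed, the fundamental weights have norms
$2,4,6,8,12,14,20,30$ and mutual products at least $2$
\cite[Planche~VII]{Bourbaki}, so there is only one dominant lattice vector of
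each of these three norms.

For $p\ne0$, let $[p]$ be the set of roots on which $\ip\cdot p$ is maximal, and
let $p^\sharp$ be their sum. Note that $\ip{p^\sharp}p>0$. Given $w\in E$ and
sufficiently small $\eps>0$, the set $[p+\eps w]$ consists of the elements of
$[p]$ on which $\ip\cdot w$ is maximal, and the smallest cell containing
$p+\eps w$ also contains $p$.

A \emph{simplex vector of size $m\ge1$} is a sum $s=\gamma_1+\dots+\gamma_m$ of
roots with $\ip{\gamma_i}{\gamma_j}=1$ for $i\ne j$. We have
$\ip s{\gamma_i}=m+1$, while $\ip s\beta\le m$ for every other root $\beta$. So
$[s]=\{\gamma_1,\dots,\gamma_m\}$ and $|s|^2=m(m+1)$. The simplex vectors of size
$1$ are the roots. By transitivity, those of size $2$ are exactly the lattice
vectors of norm $6$.

\begin{lem}\label{top}
Let $p\ne0$. Then $p^\sharp$ lies in every cell containing $p$. Moreover,
$p^\sharp$ is a simplex vector or a positive multiple of a lattice vector of
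norm $4$.
\end{lem}

\begin{proof}
Let $\beta$ be a root. If $\ip\beta p>0$, then $\ip\beta\gamma\ge0$ for all
$\gamma\in[p]$, since otherwise $\beta+\gamma$ would be a root having a larger
product with $p$. If $\ip\beta p=0$, then the reflection in $\beta$ permutes
$[p]$, so $\ip\beta{p^\sharp}=0$. This proves the first assertion.

It also shows that two distinct roots $\gamma,\gamma'\in[p]$ have product $0$ or
$1$. If the product is $0$, we may assume that $\gamma+\gamma'=2e_1$. The maximum
of $\ip\cdot p$ on the roots is then $p_1$, so $p_1\pm p_j\le p_1$ for $j\ge2$.
Hence $p=p_1e_1$, $[p]=\{e_1\pm e_j: j\ge2\}$ and $p^\sharp=14e_1$.
\end{proof}

\begin{lem}\label{pair}
Let $s=\gamma_1+\dots+\gamma_m$ and $t=\delta_1+\dots+\delta_m$ be simplex
vectors of size $m\ge2$ with $\ip st<0$ and $s+t\ne0$. Suppose that $s$ and $t$
lie in a subspace $F$ of dimension at least $3$ which is orthogonal to all the
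differences $\gamma_i-\gamma_j$ and $\delta_i-\delta_j$. Then some $as+bt$ with
$a,b>0$ is a lattice vector of norm $2$, $4$ or $6$, and of norm $2$ or $4$ if
$m=2$.
\end{lem}

\begin{proof}
Put $x=s/m$ and $y=t/m$, so that $|x|^2=|y|^2=1+\frac1m\le\frac32$. The
differences $\gamma_i-\gamma_j$ and $\delta_i-\delta_j$, $i\ne j$, form root
systems $R_s$ and $R_t$ of type $A_{m-1}$ in $F^\perp$, and $\dim F^\perp\le5$.
Note that $\gamma_1-x\in\Span R_s$ and $\delta_1-y\in\Span R_t$.

Let $\beta\in F^\perp$ be a root which is not orthogonal to $R_s$. The integers
$\ip\beta{\gamma_i}$ have sum $0$ and do not all vanish. So
$\ip\beta{\gamma_i-\gamma_j}\ge2$ for some $i,j$, which means that
$\beta=\gamma_i-\gamma_j$. Thus $R_s$ is an irreducible component of
$\Phi\cap F^\perp$, and the same holds for $R_t$. They are therefore orthogonal
or equal.

\emph{Case 1: $R_s\perp R_t$.} Then $2(m-1)\le5$, so $m\le3$. The number
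$\ip xy=\ip{\gamma_1}{\delta_1}$ is a negative integer and is at least
$-\frac32$, so it equals $-1$. Hence $s+t$ has norm $2m$, as required.

\emph{Case 2: $R_s=R_t$.} Then $m\le6$. The roots $\delta_1-\delta_j$, $j\ge2$,
have mutual products $1$. When written in the form $\gamma_k-\gamma_l$, they must
all have the same $k$ or all have the same $l$. So after renumbering we have
$\delta_1-\delta_j=\pm(\gamma_1-\gamma_j)$ for all $j$, with one common sign. For
$m=2$ we can arrange that the sign is minus. Averaging over $j$ gives
$\delta_1-y=\pm(\gamma_1-x)$.

If the sign is minus, then $x+y=\gamma_1+\delta_1$ is a nonzero lattice vector of
norm less than $2|x|^2\le3$, that is, a root.

If the sign is plus and $m\ge3$, then $x-y=\gamma_1-\delta_1$ is a lattice vector
with
\[
2<2|x|^2<|x-y|^2\le4|x|^2<6.
\]
So $|x-y|^2=4$ and $|x+y|^2=4|x|^2-4=4/m$. The lattice vector
\[
s-\lfloor m/2\rfloor(x-y)=\lceil m/2\rceil x+\lfloor m/2\rfloor y
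\]
equals $\frac m2(x+y)$ for even $m$, and $\frac m2(x+y)+\frac12(x-y)$ for odd
$m$. Its norm is $m$ or $m+1$ respectively, and hence is $4$ or $6$.
\end{proof}

\section{Convex subcomplexes}

In this section $B$ may have any of the three types. From now on $K$ denotes the
\emph{cone} over a convex subcomplex of $B$. It is a closed convex subset of $V$
and is closed under sums. Let $n$ be the dimension of this cone, and call its
$n$-dimensional cells \emph{maximal}.

If an apartment $A$ contains a maximal cell $\tau$, then the convex cone
$K\cap A$ lies in $\Span\tau$ and is a union of maximal cells. In particular,
every point of $K$ lies in a maximal cell. We will also use the following
observation. If $A$ contains a cell $\sigma\subseteq K$ and a vector of $K$
opposite to an interior point of $\sigma$, then $K\cap A$ contains $\Span\sigma$.

\subsection{Vectors without opposites}

Put
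\[
U=\{x\in K:\text{ no vector of $K$ is opposite to }x\}.
\]
This set is invariant under positive scalars and does not contain $0$. It is
empty if $K$ is a subbuilding.

\begin{lem}\label{ideal}
Let $x\in U$ and $y\in K$.
\begin{enumerate}
\item[(a)] We have $x+y\in U$.
\item[(b)] If $y\notin U$ and $x,y$ lie in a common cell, then $U$ contains a
vector of the same type as $x-y$, where $x-y$ is computed in any apartment
containing that cell.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $p=x+y$ has an opposite in $K$. In an apartment containing $x$
and $y$, choose a chamber $c$ containing $p+\eps y$ for all small $\eps\ge0$. Let
$A$ be an apartment containing $c$ and the opposite of $p$, and let
$\rho=\rho_{A,c}$. Then $p=\rho x+\rho y$. The convex cone $K\cap A$ contains
$-p$ and $p+\eps\rho y$, so it contains $\rho y-p=-\rho x$. By \eqref{retract},
$\ip x{-\rho x}\le-|x|^2$. Thus $-\rho x$ is opposite to $x$, a contradiction.

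(b) The type of $x-y$ does not depend on the apartment. Choose one containing the
cell and an opposite of $y$ in $K$. In it we have $-y\in K$, so $x-y\in U$
by (a).
\end{proof}

\begin{lem}[cf.\ {\cite[Thm.~2.2]{Serre}}]\label{subbuilding}
If $K$ is not a subbuilding, then all interior points of maximal cells lie
in $U$.
\end{lem}

\begin{proof}
Suppose that an interior point $b$ of a maximal cell $\tau$ has an opposite in
$K$. Then there is an apartment $A\supseteq\tau$ with $K\cap A=\Span\tau$. Let
$\rho$ be the retraction onto $A$ centered at a chamber containing $\tau$.

Let $a$ be an interior point of any maximal cell $\sigma$. In an apartment
containing $\sigma$ and this chamber, $\sigma$ and $\tau$ have the same span. So
$a'=-\rho a$ lies in $K$, and $u=a+\eps b$ lies in $\sigma$ for small $\eps>0$.
By \eqref{retract}, $a'$ is opposite to $a$. By \eqref{concave},
\[
\ip u{a'}\ge\ip a{a'}+\eps\ip b{a'}=\ip{\rho u}{\rho a'}.
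\]
Now \eqref{retract} and \eqref{rigid} give $\rho(u+a')=\eps b$, and hence
$u+a'=\eps b$. An apartment $A'$ containing $\sigma$ and $a'$ therefore contains
$\tau$, and $K\cap A'=\Span\sigma$.

Since $a$ has an opposite in $K$, the cell $\sigma$ can in turn play the role of
$\tau$. So any two maximal cells lie in an $n$-dimensional singular subspace
contained in $K$, and $K$ is a subbuilding.
\end{proof}

\subsection{A fixed point criterion}

Let $\Gamma$ be the group of type preserving isometries of $K$. It preserves
inner products, sums and the set $U$. We say that $K$ \emph{has a center} if
$\Gamma$ fixes a nonzero vector of $K$.

\begin{prop}\label{criterion}
Let $X\subseteq U$ be a nonempty $\Gamma$-invariant set of lattice vectors of
equal norm. Suppose that
\begin{enumerate}
\item[(i)] $\ip xy\ge0$ for all $x,y\in X$, or
\item[(ii)] $X$ is the set of all roots in $U$.
\end{enumerate}
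Then $K$ has a center.
\end{prop}

\begin{proof}
For $Y\subseteq X$ put
\[
P(Y)=\{z\in K:\ \ip zx\ge1\text{ for all }x\in Y\}.
\]
By \eqref{concave} this is a closed convex subset of the complete $\CAT(0)$ space
$V$. If it is nonempty, it contains a unique shortest vector $z_Y$
\cite[II.2.4]{BH}. It suffices to show that $P(X)\ne\emptyset$, for then $z_X$ is
nonzero and fixed by $\Gamma$.

The lengths $|z_Y|$ take only finitely many values. Indeed, let $\tau\subseteq K$
be a cell containing $z_Y$, and let $\rho$ be a retraction centered at a chamber
containing $\tau$. On $\tau$ we have $\ip\cdot x=\ip\cdot{\rho x}$, and for
$x\in X$ the vector $\rho x$ is one of the finitely many lattice vectors of the
given norm. So a chart identifies $P(Y)\cap\tau$ with one of finitely many
polyhedra in $E$. For the same reason, $\ip z\cdot$ takes only finitely many
values on $X$ for each fixed $z$.

As $P(\emptyset)\neq\emptyset$, we may choose $Y$ with $P(Y)\ne\emptyset$ and
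$|z_Y|$ \emph{maximal}. Write $z=z_Y$. We can enlarge $Y$ to
$\{x\in X:\ip zx\ge1\}$ without changing $z_Y$. Suppose that $Y\ne X$, and choose
$y\in X\setminus Y$ with $\ip zy$ maximal.

\emph{Case 1: $\ip zy\ge0$.} By \eqref{concave}, $Nz+y\in P(Y\cup\{y\})$ for
$N\ge1+|y|^2$. So $P(Y\cup\{y\})$ is a nonempty subset of $P(Y)$ which does not
contain $z$. Its shortest vector is longer than $z$, contrary to the choice
of $Y$.

\emph{Case 2: $\ip zy<0$.} In an apartment $A$ containing $z$ and $y$, choose a
chamber $c$ containing $z+\eps y$ for all small $\eps\ge0$, and let
$\rho=\rho_{A,c}$. For small $\eps>0$ the vector $z+\eps y\in K$ is shorter than
$z$, so it is not in $P(Y)$. We have
\[
\ip{z+\eps y}x=\ip z{\rho x}+\eps\ip y{\rho x}\qquad(x\in Y),
\]
and $\rho x$ takes only finitely many values. Hence there is an $x\in Y$ with
$\ip z{\rho x}=1$ and $\ip y{\rho x}<0$. By \eqref{retract},
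\[
\ip xy\le\ip{\rho x}y<0.
\]
This is impossible under (i). Under (ii) both products are integers, and
$\ip xy\ne-2$ because $x\in U$. So both are equal to $-1$. Thus $x+y$ is a root,
and it belongs to $X$ by Lemma~\ref{ideal}(a). Moreover
$\rho(x+y)=\rho x+y$ by \eqref{rigid}, so that
\[
\ip z{x+y}=\ip z{\rho x+y}=1+\ip zy.
\]
This number is smaller than $1$ and larger than $\ip zy$, contrary to the choice
of $y$.

Hence $Y=X$.
\end{proof}

\section{The Center Conjecture}

\subsection{The $E_8$-case}

Let $B$ be of type $E_8$, and assume that $K$ is not a subbuilding. We show that
$K$ has a center. If $U$ contains a root, this is
Proposition~\ref{criterion}(ii). Three lemmas cover the remaining possibilities.

\begin{lem}\label{tree}
If $n\le2$, then $K$ has a center.
\end{lem}

\begin{proof}
The subcomplex $K\cap B$ is a graph. It is connected, since a unit vector in $U$
is at distance $<\pi$ from all its points. Two adjacent edges lie in an apartment
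and, by convexity, on a great circle. So edge paths without backtracking are
local geodesics of $B$, and local geodesics of length at most $\pi$ are geodesics
\cite[II.1.4]{BH}. If such a path were longer than $\pi$, an interior point of an
edge would have an antipode in $K$, contradicting Lemma~\ref{subbuilding}.
Therefore $K\cap B$ is a bounded tree, possibly a point, with finitely many edge
lengths. The common midpoint of its longest paths is fixed by $\Gamma$.
\end{proof}

\begin{lem}\label{normfour}
If $U$ contains a lattice vector of norm $4$ but no root, then $K$ has a center.
\end{lem}

\begin{proof}
Let $Q$ be the set of lattice vectors of norm $4$ in $U$.

\emph{Step 1. Let $p\in Q$ and $w$ lie in an apartment, and suppose that
$p+\eps w\in K$ for small $\eps>0$. Then the maximum of $\ip\cdot w$ on $[p]$ is
attained at least twice.}

Otherwise $[p+\eps w]$ consists of a single root $\gamma\in[p]$. By
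Lemma~\ref{top}, $\gamma$ and $p$ lie in a common cell of $K$. We have
$\gamma\notin U$, and $p-\gamma$ is a root because $\ip p\gamma=2$. So $U$
contains a root by Lemma~\ref{ideal}(b), a contradiction.

\emph{Step 2. Let $r,q\in Q$ with $\ip rq<0$. Then $r+q\in Q$, and any apartment
containing $r$ and $q$ has a chart in which}
\begin{equation}\label{normalform}
r=(2,0,0,0,0,0,0,0),\qquad q=(-1,1,1,1,0,0,0,0).
\end{equation}

We may assume that $r=2e_1$, so that $q_1\in\{-2,-\frac32,-1,-\frac12\}$. If
$q_1=-2$, then $q$ is opposite to $r$. If $q_1=-\frac32$, then $r+q$ is a root in
$U$. If $q_1=-\frac12$, then exactly one coordinate of $q$ is $\pm\frac32$, so
$\ip\cdot q$ attains its maximum on $[r]=\{e_1\pm e_j\}$ only once, contrary to
Step 1. Hence $q_1=-1$. A permutation and an even sign change of the last seven
coordinates give \eqref{normalform}. The vector $r+q$ has norm $4$ and lies in
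$U$ by Lemma~\ref{ideal}(a).

\emph{Step 3. The set $Q'=\{p+p':\ p,p'\in Q,\ \ip p{p'}<0\}\subseteq Q$
satisfies $\ip rq\ge0$ for all $r\in Q'$ and $q\in Q$.}

Suppose that $\ip rq<0$, where $r=p+p'$ as in the definition of $Q'$. Let $A_0$
be an apartment containing $p$ and $p'$. Fix $\eps>0$ so small that each of the
two distinct points $r+\eps p$ and $r+\eps p'$ shares a chamber of $A_0$ with
$r$. Exchanging $p$ and $p'$ if necessary, we have
\begin{equation}\label{different}
r+\eps p\ne r+\eps(r+q).
\end{equation}
Let $c$ be a chamber of $A_0$ containing $r$ and $r+\eps p$. Let $A$ be an
apartment containing $c$ and $q$, with a chart as in \eqref{normalform}, and put
$u=\rho_{A,c}(p)$. Then $r+\eps u=r+\eps p\in K$.

The lattice vector $u$ has norm $4$, and $\ip ur=\ip pr=2$. So $u_1=1$, three
further coordinates of $u$ are $\pm1$, and the others vanish. We have $u\ne r+q$
by \eqref{different}. Also $u\ne-q$, since otherwise $p$ would be opposite to $q$
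by \eqref{retract}. Thus
\begin{equation}\label{notconstant}
(u_2,u_3,u_4)\ne\pm(1,1,1).
\end{equation}

Now consider $r'=r+q=(1,1,1,1,0,0,0,0)\in Q$. Let $w=u+\lambda r$ with any
$\lambda\in\R$. For small $\eta>0$, the vector $r'+\eta w$ is a positive
combination of $q$, $r$ and $r+\eps u$ in $A$, so it lies in $K$. Hence Step 1
applies to $r'$ and $w$. The set $[r']$ consists of the roots
\[
e_1+e_j,\qquad\tfrac12(1,1,1,1,\pm1,\pm1,\pm1,\pm1),\qquad e_i+e_j
\qquad(i,j\in\{2,3,4\},\ i\neq j),
\]
where the number of minus signs is even. Their products with $r$ are $2$, $1$ and
$0$, respectively.

Taking $\lambda\gg0$ shows that the largest of $u_2,u_3,u_4$ occurs at least
twice among them. Taking $\lambda\ll0$ shows the same for the smallest. So the
three numbers are equal, and they vanish by \eqref{notconstant}. For
$\lambda=-\frac12$ we now get $w=(0,0,0,0,u_5,\dots,u_8)$, with exactly three
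coordinates equal to $\pm1$. The maximum of $\ip\cdot w$ on $[r']$ is $\frac32$.
It is attained only once, because three signs determine the fourth. This
contradicts Step 1 and completes Step 3.

Proposition~\ref{criterion}(i) now applies to $X=Q'$ if $Q'\ne\emptyset$, and to
$X=Q$ otherwise.
\end{proof}

\begin{lem}\label{rest}
If $n\ge3$ and $U$ contains no lattice vector of norm $2$ or $4$, then $K$ has a
center.
\end{lem}

\begin{proof}
\emph{Step 1. The set $U$ contains a simplex vector.}

Among the cells of $K$ having an interior point outside $U$, such as $\{0\}$,
choose one of largest dimension. Call it $\sigma$, and let $v\notin U$ be an
interior point. By Lemma~\ref{subbuilding}, $\sigma$ is a proper face of a
maximal cell $\tau$. Let $A$ be an apartment containing $\tau$ and an opposite of
$v$ in $K$. Then $K\cap A$ contains $L=\Span\sigma$ and $\tau\not\subseteq L$, so
it contains a vector $p\ne0$ orthogonal to $L$.

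By Lemma~\ref{top} we have $p^\sharp\in K$, and $p^\sharp\notin L$ because
$\ip{p^\sharp}p>0$. For small $\eps>0$, the vector $v+\eps p^\sharp$ is therefore
interior to a cell of $K$ which properly contains $\sigma$. So it lies in $U$.
Adding $-v\in K$, we get $p^\sharp\in U$ by Lemma~\ref{ideal}(a). By
Lemma~\ref{top} and our hypothesis, $p^\sharp$ is a simplex vector.

\medskip
Let $m\ge2$ be the smallest size of a simplex vector in $U$, and let $X$ be the
set of simplex vectors of size $m$ in $U$.

\emph{Step 2. Let $s\in X$, and write $s=\gamma_1+\dots+\gamma_m$ in an apartment
$A$ containing $s$. Then $K\cap A$ is orthogonal to all the differences
$\gamma_i-\gamma_j$.}

Otherwise there is a $w\in K\cap A$ such that $[s+\eps w]$ is a proper subset of
$[s]$ for small $\eps>0$. Then $s'=(s+\eps w)^\sharp$ and $s-s'$ are simplex
vectors of size less than $m$. By Lemma~\ref{top}, $s$ and $s'$ lie in a common
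cell of $K$. By the minimality of $m$ we have $s'\notin U$. But then
Lemma~\ref{ideal}(b) yields a vector in $U$ of the type of $s-s'$, which
contradicts minimality.

\emph{Step 3. We have $\ip st\ge0$ for all $s,t\in X$.}

Suppose that $\ip st<0$. Choose an apartment $A$ containing $t$ and a maximal
cell through $s$. Then $F=\Span(K\cap A)$ has dimension $n\ge3$, and $s+t\ne0$
since $s\in U$. By Step 2 we can apply Lemma~\ref{pair}. The resulting lattice
vector $as+bt$ lies in $U$ by Lemma~\ref{ideal}(a), so its norm is not $2$ or
$4$. Hence it has norm $6$, and $m\ge3$. But a lattice vector of norm $6$ is a
simplex vector of size $2$, contradicting the minimality of $m$.

Proposition~\ref{criterion}(i) now applies to $X$.
\end{proof}

Together, Proposition~\ref{criterion}(ii) and
Lemmas~\ref{tree}, \ref{normfour} and \ref{rest} prove the following.

\begin{thm}\label{E8}
If $B$ is of type $E_8$ and $K$ is not a subbuilding, then the group of type
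preserving isometries of $K$ fixes a nonzero vector of $K$. \qed
\end{thm}

Since the Dynkin diagram of type $E_8$ has no nontrivial symmetry, this is the
$E_8$-case of Theorem~\ref{main}.

\subsection{The $E_6$- and $E_7$-cases}

Let $B_0$ be a building of type $E_7$ or $E_6$ with cone $V_0$. Let
$K_0\subseteq V_0$ be the cone over a convex subcomplex which is not a
subbuilding. The root system of $B_0$ consists of the roots of $E_8$ orthogonal
to a subsystem $\Psi$ of type $A_1$ or $A_2$, respectively. Write
$\R^8=E'\oplus E''$ with $E''=\Span\Psi$. The Weyl group of $B_0$ is a subgroup
of $W=W(E_8)$ which acts trivially on $E''$.

Put $V=V_0\times E''$. We equip it with the charts
$(\iota\times\mathrm{id})\circ w$, where $\iota\colon E'\to V_0$ is a chart of
$V_0$ and $w\in W$. Any two points lie in the image of such a chart, and the
changes of charts come from $W$. So $V$ is the cone over a building of type
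$E_8$, namely the spherical join of $B_0$ with the unit sphere of $E''$.

The set $K=K_0\times E''$ is convex. It is a subcomplex, since the product of a
cell of $V_0$ with $E''$ is cut out in an apartment by root inequalities. By
Lemma~\ref{subbuilding} some $x\in K_0$ has no opposite in $K_0$. Then $(x,0)$
has no opposite in $K$, so $K$ is not a subbuilding. By Theorem~\ref{E8}, the
type preserving isometries of $K$ fix a vector $(z',z'')\ne0$.

The maps $\mathrm{id}\times w$ with $w$ in the Weyl group of $\Psi$ are such
isometries. Hence $z''=0$ and $z'\ne0$. Now let $g$ be an isometry of $K_0$
induced by an element of $\Aut_{B_0}(K_0\cap B_0)$. If $g$ preserves types, then
so does $g\times\mathrm{id}$. Otherwise $B_0$ is of type $E_6$, and $g$ acts on
types through the nontrivial symmetry of the diagram, which is induced by
$-\mathrm{id}_{E'}$. In that case $g\times(-\mathrm{id})$ preserves types,
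because $-\mathrm{id}_{\R^8}\in W$. In both cases $gz'=z'$. So $z'/|z'|$ is the
required fixed point, and Theorem~\ref{main} is proved. \qed

\end{document}
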